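\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ES}{\operatorname{ES}}
\newcommand{\ESl}{\ES_l}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of the Erd\H os--Szekeres theorem for lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many lines in general position are needed to force $n$ of them to be in
convex position? B\'ar\'any, Rold\'an-Pensado and T\'oth gave a lower bound of
order $4^n/n$ and an upper bound of order $4^n/\sqrt n$. This note contains
short, self-contained proofs of both. For the upper bound we double one line
and apply the cup-cap theorem. For the lower bound we define the lines by one
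formula, indexed by binary words, and count the sides of a cell by counting
digits.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ES(n)$ be the least number of points in general position in the plane
that forces $n$ of them to be in convex position. Erd\H os and Szekeres
\cite{ES1935,ES1960} proved that
\[
2^{n-2}+1\le \ES(n)\le\binom{2n-4}{n-2}+1,
\]
and Suk \cite{Suk2017} showed that $\ES(n)=2^{n+o(n)}$; see
\cite{HMPT2020,HSS2026} for later refinements.

The same question for lines has a different answer. A finite family of
non-vertical lines is in \emph{general position} if it contains no parallel
pair and no concurrent triple. Its \emph{cells} are the components of the
plane with the lines removed. We say that $n$ lines are in \emph{convex
position} if one of their cells, bounded or not, has a side on each of them.
Such a cell is an \emph{$n$-cell}. Write $\ESl(n)$ for the least $N$ such that
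any $N$ lines in general position include $n$ in convex position. B\'ar\'any,
Rold\'an-Pensado and T\'oth \cite{BRT2015} determined this number up to a
factor of order $\sqrt n$.

\begin{theorem}[\cite{BRT2015}]\label{main}
For every $n\ge 4$,
\[
2\binom{n-4}{\lceil n/2\rceil-1}^2\le\ESl(n)\le\binom{2n-4}{n-2}.
\]
\end{theorem}

The statement in \cite{BRT2015} also includes $n=3$. Since $\ESl(3)=3$, the
lower bound is trivial in that case and the upper bound, which equals $2$, is
false. So $n\ge4$ is the full range of the theorem.

The purpose of this note is to give a simpler proof. In \cite{BRT2015} the
upper bound is obtained by normalising the family with a projective
transformation and then reworking the cup-cap argument, following Kleitman and
Pachter \cite{KP1998}. We use the cup-cap theorem as it stands, after adding a
second copy of one line. This is in the spirit of T\'oth and Valtr
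\cite{TV1998}, who apply the same theorem after making one point of a set
special.

The lower bound in \cite{BRT2015} starts from a recursively defined family and
replaces each of its lines by a thin affine copy of another such family. The
cells are then sorted by the direction in which they are unbounded and by the
number of copies that contribute several sides. The factor $2$ comes from a
further construction, whose verification is left to the reader. Furukawa
\cite{Fur2024} follows the same route for families with concurrent lines. Our
example is essentially the product of \cite[Proposition 4.2]{BRT2015}, written
in coordinates and with its parameters chosen so that no further construction
is needed. Coding a recursive example by binary words, and looking at the first
digit where two words differ, is a standard device, familiar from the
stepping-up lemma of Erd\H os and Hajnal (see \cite{GRS1990}); for explicit
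coordinates in the point case see \cite{DFH2016}. What is new is the
verification, which consists of two short lemmas about digits.

\section{Upper bound for \texorpdfstring{$\ESl(n)$}{ESl(n)}}

List $k$ lines as $a_1,\dots,a_k$ by increasing slope. They form a
\emph{$k$-cup} if the points $a_1\cap a_2,\ a_2\cap a_3,\dots,a_{k-1}\cap a_k$
run from left to right, and a \emph{$k$-cap} if these points run from right to
left. The region above all lines of a $k$-cup, or below all lines of a
$k$-cap, is a $k$-cell with these points as its vertices. The next lemma is the
cup-cap theorem of Erd\H os and Szekeres in dual form. We include their proof
for completeness.

\begin{lemma}[\cite{ES1935}]\label{cupcap}
Let $k,l\ge2$. A family $\F$ of lines in general position with no $k$-cup and
no $l$-cap has at most $\binom{k+l-4}{k-2}$ members.
\end{lemma}

\begin{proof}
This is clear if $k=2$ or $l=2$. Otherwise let $A$ be the set of last lines of
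$(k-1)$-cups in $\F$, so that $\F\setminus A$ has no $(k-1)$-cup. Suppose that
$A$ has an $(l-1)$-cap, beginning with $b,c$, and take a $(k-1)$-cup ending
with $a,b$. If $a\cap b$ is to the left of $b\cap c$, then $c$ extends the cup;
if not, then $a$ extends the cap. So $A$ has no $(l-1)$-cap, and induction gives
$|\F|\le\binom{k+l-5}{k-3}+\binom{k+l-5}{k-2}=\binom{k+l-4}{k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, upper bound]
Let $\F$ consist of $\binom{2n-4}{n-2}$ lines in general position. Choose
$a\in\F$ and turn it slightly about a point that lies on no other line of $\F$,
obtaining a line $a'$. We take the angle so small that the closed double wedge
$D$ swept by the moving line contains no crossing of $\F\setminus\{a\}$, and
the moving line is never parallel to a member of $\F\setminus\{a\}$. Rotate the
plane so that an intermediate position of the moving line is vertical; this does
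not affect convex position. Now $\F\cup\{a'\}$ is in general position, and $a$
and $a'$ have its two extreme slopes.

By Lemma \ref{cupcap}, $\F\cup\{a'\}$ contains an $n$-cup or an $n$-cap $\G$.
If $\G$ contained both $a$ and $a'$, they would be its first and last lines,
and its cell would lie in $D$. As $n\ge4$, the second and third lines of $\G$
would then give a crossing of $\F\setminus\{a\}$ in $D$, which is impossible.
So either $\G\subset\F$ and we are done, or $\G$ contains $a'$ but not $a$. In
the latter case turn $a'$ back to $a$. No two of the $n$ lines become parallel
and no three become concurrent on the way, so they stay in convex position.
\end{proof}

\section{Lower bound for \texorpdfstring{$\ESl(n)$}{ESl(n)}}\label{sec:lower}

Put $p=n-3$, $q=n-4$ and
\[
(t_1,\dots,t_{p+q})=(1,2,\dots,p,\,-1,-2,\dots,-q).
\]
Consider the binary words of length $p+q$ with exactly $\lfloor p/2\rfloor$
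ones among the first $p$ digits and exactly $\lfloor q/2\rfloor$ ones among the
last $q$. Identify such a word $u$ with the line
\[
y=\sum_{i=1}^{p+q}u_i\,\varepsilon^i\Bigl(\frac{x}{t_i}-1\Bigr),
\]
and let $\F$ be the family of these lines. If $u$ and $v$ first differ in
position $i$, with $u_i=0$ and $v_i=1$, then $\varepsilon^{-i}$ times the height
of $v$ above $u$ tends to the linear function $x/t_i-1$ as $\varepsilon\to0$.
So for small $\varepsilon>0$ we have the following.
\begin{itemize}
\item[$(*)$] Two lines whose words first differ in position $i$ cross at a
single point, with $|x-t_i|<\frac12$. At $x=0$, the one with $i$th digit $1$ is
the lower.
\end{itemize}
This is the only property of the lines that we use. It survives small
perturbations, so we may assume that $\F$ is in general position. We say that
the crossing in $(*)$ has \emph{type} $i$. Crossings of type at most $p$ lie to
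the right of the $y$-axis and the others lie to the left. On either side, the
type never decreases as we move away from the axis.

Let $\G\subset\F$ be in convex position, let $C$ be a cell with a side on every
line of $\G$, and let the open interval $I$ be the projection of $C$ to the
$x$-axis. The lines of $\G$ below $C$ form its \emph{floor}, and those above
form its \emph{ceiling}. Over $I$, every floor line is strictly below every
ceiling line. A \emph{corner} is a vertex of $C$ at which two floor lines or two
ceiling lines meet. All corners lie over $I$. A floor or ceiling of $k\ge1$
lines has $k-1$ corners, so $|\G|$ exceeds the number of corners by at most $2$.

\begin{lemma}\label{walk}
Follow the floor away from the $y$-axis, on either side of it. A corner of type
$i$ changes the $i$th digit of the current word from $0$ to $1$, the types of the
corners increase strictly, and the final word has a $1$ in each of these
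positions. The same holds for the ceiling with $0$ and $1$ exchanged.
\end{lemma}

\begin{proof}
Suppose that we pass from $u$ to $u'$ at a corner of type $i$. Just before the
corner $u'$ is below $u$, so it is also below $u$ at $x=0$. By $(*)$, $u_i=0$
and $u'_i=1$. The next corner has type at least $i$, and its type is not $i$,
because the $i$th digit is already $1$. So the types increase strictly. Since a
corner leaves all digits before its type unchanged, each new $1$ stays to the
end. For the ceiling, note that $(*)$ is preserved if we reflect in the
$x$-axis and exchange $0$ and $1$.
\end{proof}

\begin{lemma}\label{one}
If $C$ has both a floor and a ceiling and $0\in I$, then $C$ has at most one
corner to the right of the $y$-axis.
\end{lemma}

\begin{proof}
Take a corner on the right that is nearest to the axis, and let $i\le p$ be its
type. By symmetry we may assume that it is on the floor, where we pass from $u$
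to $u'$. Thus $u_i=0$ and $u'_i=1$.

Any ceiling line $v$ is above $u$ all the way from the axis to this corner.
So $v$ cannot first differ from $u$ in a position $j<i$, as the two lines would
cross on the way. Nor can it first differ from $u$ in position $i$, as it would
be below $u$ at $x=0$. Hence all ceiling words agree with $u$ in the first $i$
digits.

It follows that the ceiling has no corner of type at most $i$. It also follows
that $v$ and $u'$ have a crossing of type $i$. This crossing is not over $I$, so
$I$ ends before $x=i+\frac12$, and every corner on the right has type at most
$i$. Therefore the ceiling has no corner on the right, and by Lemma \ref{walk}
the floor has only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, lower bound]
By Lemma \ref{walk}, on the right of the axis the floor has at most
$\lfloor p/2\rfloor$ corners and the ceiling has at most $\lceil p/2\rceil$. On
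the left the bounds are $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. So the
number of corners of $C$ is at most
\begin{itemize}
\item $\lceil p/2\rceil+\lceil q/2\rceil=p$, if $C$ has no floor or no ceiling;
\item $\max(p,q)=p$, if $0\notin I$, since then all corners are on one side;
\item $q+1=p$ otherwise, by Lemma \ref{one}.
\end{itemize}
Hence $|\G|\le p+2=n-1$, and $\F$ has no $n$ lines in convex position.

Finally, let $h=\lceil n/2\rceil-1$. Then $\binom q{h-1}$ is a middle binomial
coefficient, so
\[
\ESl(n)>|\F|=\binom p{\lfloor p/2\rfloor}\binom q{\lfloor q/2\rfloor}
\ge\binom{q+1}{h}\binom qh
=\left(\binom q{h-1}+\binom qh\right)\binom qh\ge2\binom qh^2.\qedhere
\]
\end{proof}

\section{Final remarks}

The proof of Theorem \ref{main} is complete. We add that one more digit doubles
the example.

\begin{prop}\label{double}
For every $n\ge5$,
\[
\ESl(n)>2\binom{n-3}{\lfloor (n-3)/2\rfloor}\binom{n-4}{\lfloor (n-4)/2\rfloor}.
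\]
\end{prop}

\begin{proof}
Put an unrestricted digit in front of the words of Section \ref{sec:lower}, and
take $(t_i)=(1,\dots,p+1,-1,\dots,-q)$. Property $(*)$ and Lemmas \ref{walk} and
\ref{one} do not depend on the numbers of ones, so they remain true. The count
of corners changes only if some corner has type $1$, and only in the first two
cases. If $C$ has no floor or no ceiling, it has at most $p+1$ corners, and so
still at most $p+2$ sides.

It remains to consider a cell with a floor, a ceiling and $I\subset(0,\infty)$
that has a corner of type $1$, say on the floor, from $u$ to $u'$. We show that
it has at most $2\le p$ corners. By Lemma \ref{walk}, $u$ is the only floor word
that starts with $0$. If some ceiling word starts with $0$, its line is below
$u'$ for $x\ge\frac32$. Then all corners have type $1$, and there are at most
two. Otherwise all words of $\G\setminus\{u\}$ start with $1$, and their lines
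have no crossing over $[0,\frac32]$. Deleting $u$ then removes one corner and
enlarges $C$ to a cell that meets the $y$-axis. By Lemma \ref{one}, $C$ has at
most one other corner.
\end{proof}

For comparison, \cite[Theorem 4.3]{BRT2015} describes families with no $n$ lines
in convex position, of size $2\binom{2k-2}{k-1}^2$ for $n=2k+2$ and of size
$2\bigl(\binom{2k-2}{k-1}+1\bigr)\binom{2k-3}{k-1}$ for $n=2k+1$. The family of
Proposition \ref{double} is larger by a factor $2-1/k$ in the even case. In the
odd case it is smaller by the lower-order term $2\binom{2k-3}{k-1}$. The gap of
order $\sqrt n$ between the upper and lower bounds remains.

\end{document}
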